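\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\rcas}{\mathsf{RCA}_0^*}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\btfa}{\mathsf{BTFA}}
\newcommand{\isig}{\mathsf{I}\Sigma^0_1}
\newcommand{\uktt}{\mathsf{UKT}_{\mathsf{term}}}
\newcommand{\uktf}{\mathsf{UKT}_{\mathsf{fix}}}
\newcommand{\sr}{\mathsf{SR}}
\newcommand{\n}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\po}{\textsf{PO}}
\newcommand{\wpo}{\textsf{WPO}}
\newcommand{\supp}{\mathsf{supp}}
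\newcommand{\fin}{\mathsf{fin}}
\newcommand{\lh}{\mathsf{lh}}
\newcommand{\cod}{\mathsf{Cod}}

\begin{document}

\title{The uniform Kruskal theorem below $\rca$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dilators, uniform Kruskal theorem, $\Pi^1_1$-comprehension, weak base theory, feasible analysis, definable cut, well partial order}

\begin{abstract}
The uniform Kruskal theorem of Freund, Rathjen, and Weiermann turns Kruskal's tree theorem into a statement about arbitrary recursive data types. Uftring proved it equivalent to $\Pi^1_1$-comprehension over $\rca$. Over this base, it does not matter whether the theorem is stated for the canonical term system or as the existence of some fixed point.

We show that the equivalence for term systems needs neither $\Sigma^0_1$-induction nor exponentiation: it holds over $\rcas$ and even over the base theory of feasible analysis. For the existence of fixed points, we determine the exact strength over $\rcas$. This form holds if and only if $\Pi^1_1$-comprehension does or there is a proper $\Sigma^0_1$-cut of one of two kinds. As a result, we find the weakest extension of $\rcas$ that proves the equivalence in Uftring's formulation. It is $\Pi^0_3$-conservative over $\rcas$ and thus much weaker than $\rca$.
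\end{abstract}

\maketitle

\section{Introduction}

A recursive data type can be described in two ways. One may collect all terms that are built from its constructors, or one may ask for a set that solves a fixed point equation. Take, e.g., a constant for each natural number and one unary constructor $s$. The first description gives the terms $s^i(n)$, while the second asks for a bijection $\omega+X\to X$. An order on the constructors induces one on the data type. In our example, this is the product order $\omega\times\omega$. Other constructors lead to the orders from Higman's lemma and Kruskal's tree theorem.

Freund, Rathjen, and Weiermann \cite{FRW} treat all of these at once. They represent the constructors by a \emph{normal \wpo-dilator} $W$, which has a term system $\T W$ and a notion of \emph{Kruskal fixed point} (see Section~\ref{sec:prelim}). Accordingly, their \emph{uniform Kruskal theorem} has two forms:
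\begin{description}
\item[$\uktt$] For each normal \wpo-dilator $W$, the order $\T W$ is a well partial order.
\item[$\uktf$] For each normal \wpo-dilator $W$, some Kruskal fixed point of $W$ is a well partial order.
\end{description}
The two are equivalent over $\rca$, the usual base system of reverse mathematics (cf.~\cite[Theorem~3.8]{FRW}, and \cite{Simpson} for background). By \cite[Theorem~5.12]{FRW}, they are equivalent to $\Pi^1_1$-comprehension in the presence of the chain antichain principle. Freund and Uftring weakened this assumption to the ascending descending sequence principle (cf.~\cite[Remark~2.7]{FU}). Uftring, who works with $\uktf$, then removed it:

\begin{theorem*}[{\cite[Theorem~1]{Uftring}}]
Over $\rca$, the uniform Kruskal theorem (in either form) is equivalent to $\Pi^1_1$-comprehension.
\end{theorem*}

In this article, we ask which axioms of $\rca$ itself are needed. The system $\rcas$ of Simpson and Smith \cite{SS} replaces $\Sigma^0_1$-induction ($\isig$) by bounded induction and the totality of exponentiation. Ferreira's base theory for feasible analysis $\btfa$ (cf.~\cite{Ferreira,FF}) also gives up exponentiation, and its provably total functions are those computable in polynomial time. We write $\btfa^-$ for a version of this theory without bounded collection.

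\begin{theorem}\label{thm:term}
Over $\btfa^-$, and hence over $\rcas$, the following are equivalent:
\begin{enumerate}[label=\alph*)]
\item $\Pi^1_1$-comprehension,
\item $\uktt$.
\end{enumerate}
\end{theorem}

This strengthens Uftring's theorem, which we use once $\rca$ has been reached. For the other form, the situation is more involved. Without primitive recursion, a fixed point need not contain a value for every term, and so it may be a well partial order even though $\T W$ is not. We determine exactly when this makes $\uktf$ true. A proper cut is \emph{strong} if it satisfies $\aca$ together with its coded subsets. We call it \emph{rigid} if it obeys a certain pigeonhole principle for functions with small values (see Definition~\ref{def:cuts}). Let $\sr$ state that some proper $\Sigma^0_1$-cut is strong or rigid.

\begin{theorem}\label{thm:fix}
Over $\rcas$, the following are equivalent:
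\begin{enumerate}[label=\alph*)]
\item the disjunction of $\Pi^1_1$-comprehension and $\sr$,
\item $\uktf$.
\end{enumerate}
\end{theorem}

Both kinds of cuts occur, and no model has both (see Section~\ref{sec:cons}). Since $\isig$ rules out proper $\Sigma^0_1$-cuts, we obtain the optimal base system above $\rcas$ for Uftring's own formulation:

\begin{corollary}\label{cor:optimal}
An extension of $\rcas$ proves the equivalence between $\Pi^1_1$-comprehension and $\uktf$ if and only if it proves $\neg\sr$. Moreover, both $\rcas+\neg\sr$ and $\rcas+\uktf$ are conservative over $\rcas$ for sentences $\forall X\,\varphi$ with $\varphi\in\Pi^0_3$.
\end{corollary}

Thus, that equivalence holds over a subsystem of $\rca$ whose provably total functions are elementary, but not over $\rcas$. Indeed, over $\rcas$, one form of the uniform Kruskal theorem gives $\Pi^1_1$-comprehension while the other does not even prove that iterated exponentiation is total. Finally, recursive comprehension, in contrast to induction, cannot be recovered from either form:

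\begin{proposition}\label{prop:comprehension}
There is an $\omega$-model of $\uktt+\uktf$ that is closed under joins and primitive recursive reducibility but omits a computable set.
\end{proposition}

Our work on $\rcas$ draws on the analysis of Ramsey's theorem over this system. Yokoyama \cite{Yokoyama} found that it is weak or implies $\isig$, depending on how infinity is expressed. Ko{\l}odziejczyk, Kowalik, and Yokoyama \cite{KKY} characterized the weak version in terms of $\Sigma^0_1$-cuts, and Fiori-Carones, Ko{\l}odziejczyk, and Kowalik \cite{FKK} extended this to related principles. The short fixed points that we construct are modeled on the correspondence between Peano systems and $\Sigma^0_1$-cuts in \cite{KY}. That variants of the uniform Kruskal theorem can be weak because all normal \wpo-dilators are unary was discovered, over $\rca$, in \cite[Section~3]{FU}.

We prove Theorem~\ref{thm:term} in Section~\ref{sec:boot}. The two directions of Theorem~\ref{thm:fix} occupy Sections~\ref{sec:derive} and~\ref{sec:construct}. Section~\ref{sec:cons} contains the model constructions for Corollary~\ref{cor:optimal} and Proposition~\ref{prop:comprehension}.

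\section{Preliminaries}\label{sec:prelim}

Functions are represented by their graphs. As in \cite{FRW,Uftring}, a \emph{sequence} is a function defined on all of $\n$. A function $n\mapsto x_n$ from an unbounded set $D\subseteq\n$ to a quasi order is \emph{bad} if $x_n\nleq x_m$ for all $n<m$ in $D$. A \emph{well partial order} is a partial order without bad sequences. If $\isig$ fails, it may still admit bad functions on sparse sets.

We write $\omega$ for $\n$ with its usual order. Products are ordered componentwise, and the summands of $X+Y$ are incomparable. For words $w,w'$ over a quasi order $(A,\preceq)$, the Higman relation $w\preceq^*w'$ holds if $w$ lies letterwise below a subsequence of $w'$. The length of $w$ is $\lh(w)$, and $|n|$ is the binary length of a number $n$. For finite subsets of an order, $a\leq_\fin b$ says that each element of $a$ lies below one of $b$. A \emph{quasi embedding} is a map that reflects the order.

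\begin{definition}[{cf.~\cite[Sections~2 and~3]{FRW}}]
A \emph{\po-dilator} is an endofunctor $W$ on partial orders and quasi embeddings, together with a natural family of maps $\supp_X$ from $W(X)$ to the finite subsets of $X$, such that for each embedding $f:X\to Y$, the map $W(f)$ is an embedding onto the set of elements whose support lies in the range of $f$. It is a \emph{\wpo-dilator} if it preserves well partial orders. It is \emph{normal} if $\sigma\leq\tau$ implies $\supp_X(\sigma)\leq_\fin\supp_X(\tau)$.

A \emph{Kruskal fixed point} of a normal \po-dilator $W$ is a partial order $X$ with a bijection $\kappa:W(X)\to X$ that satisfies
\begin{equation}\label{eq:kruskal}
\kappa(\sigma)\leq\kappa(\tau)\quad\Longleftrightarrow\quad\sigma\leq\tau\ \text{ or }\ \{\kappa(\sigma)\}\leq_\fin\supp_X(\tau).
\end{equation}
\end{definition}

We code $W$ by its restriction to the partial orders on the sets $\{0,\dots,n-1\}$. A finite suborder $a\subseteq X$ has a copy $\bar a$ of this form, obtained by listing its elements in numerical order. The elements of $W(X)$ are the pairs $(a,\sigma)$ where $\sigma\in W(\bar a)$ has full support, and $(a,\sigma)$ and $(b,\tau)$ are compared in $W(\overline{a\cup b})$. This is the coding from \cite{FRW}, except that we avoid choosing one order from each isomorphism class, which may not be feasible. Over $\rcas$, the two codings are interchangeable.

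The system $\T W$ is generated simultaneously with its order: it contains a term $\kappa(a,\sigma)$ for each partially ordered finite set $a$ of earlier terms and each $\sigma\in W(\bar a)$ with full support, and (\ref{eq:kruskal}) serves as a recursive definition (cf.~\cite[Definition~3.4]{FRW}). A term is coded as the string that lists $\sigma$ and the members of $a$. Membership and order are defined by a table of truth values for the pairs of subterms. We read $\uktt$ as saying that $\T W$ has no bad sequence. Below $\rca$, only one explicit instance will be used.

\begin{definition}
The two-sorted system $\btfa^-$ consists of Buss's theory $S^1_2$ with set parameters (cf.~\cite{Buss}) and the scheme
\[
\forall x\,(\exists y\,\varphi(x,y)\leftrightarrow\neg\exists y\,\psi(x,y))\to\exists X\,\forall x\,(x\in X\leftrightarrow\exists y\,\varphi(x,y))
\]
for $\Sigma^b_1$-formulas $\varphi$ and $\psi$ with parameters.
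\end{definition}

Up to the translation between numbers and binary words, this is $\btfa$ without collection. It is contained in $\rcas$. Its functions are closed under composition and under polynomial time computation with sets as oracles. It proves induction for sets, by binary search.

For the rest of this section, we work in $\rcas$. This system proves $\Sigma^0_1$-collection and the finite pigeonhole principle, and it admits bounded primitive recursion and terminating searches (cf.~\cite{SS}). A \emph{cut} is a nonempty initial segment of $\n$ that is closed under successor. It need not be a set. For a set $S$, let $i_S(n)$ be the number of elements of $S$ that are smaller than $n$. If $S$ is unbounded, the range $J_S$ of $i_S$ is a $\Sigma^0_1$-cut, and $S$ has an increasing enumeration $(S_t)_{t\in J_S}$ with $i_S(S_t)=t$. Every $\Sigma^0_1$-cut has the form $J_S$, and $\isig$ holds if and only if none of them is proper (cf.~\cite[Section~2]{FKK}). We call a set \emph{long} if it has arbitrarily large finite subsets. The restriction of a sequence to a long set can be enumerated as a sequence.

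\begin{lemma}\label{lem:basic}
The system $\rcas$ proves the following:
\begin{enumerate}[label=\alph*)]
\item Finite partial orders, $\omega$, and sums of two well partial orders are well partial orders.
\item If a function assigns to each $n$ in an unbounded set $D$ a finite list of length greater than $n$, then the concatenation of these lists is a sequence.
\item For each bounded $f:\n\to\n$, there is a sequence of finite sets $B_n$ with $\max B_n<\min B_{n+1}$ such that $B_n$ has $n+1$ elements and $f$ is constant on it. If $D$ is unbounded, then $\bigcup_{n\in D}B_n$ is a long set.
\item Each unbounded $\Sigma^0_1$-definable class contains an unbounded set.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two claims of a) follow from the finite pigeonhole principle and bounded induction. For sums, note that a set and its complement cannot both have bounded cardinality. For b), the member with index $k$ is found by searching for $n\in D$ with $n\geq k$ and concatenating the lists up to $n$. For c), let $f$ be strictly bounded by $b$, divide $\n$ into consecutive intervals of lengths $b(n+1)$, and choose $B_n$ in the $n$th interval. For d), let $h(s)$ be the largest element $x\leq s$ of the class with a witness below $s$, for sufficiently large $s$. As $h$ is weakly increasing and unbounded, its range is a set.
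\end{proof}

For a proper cut $J$, let $\cod(J)$ consist of the intersections of $J$ with finite sets. We use two known results.
\begin{enumerate}[label=(C\arabic*)]
\item\label{c:ss} If $J$ is closed under exponentiation, then $(J,\cod(J))$ satisfies $\rcas$ (cf.~\cite[Theorem~4.8]{SS}).
\item\label{c:cm} Any two disjoint bounded $\Sigma^0_1$-definable classes are separated by a finite set (cf.~\cite[Proposition~4]{CM}, and \cite[Section~2]{KKY} for this formulation).
\end{enumerate}
Let $J=J_S$ be proper. By \ref{c:cm}, the map $t\mapsto S_t$ matches the members of $\cod(J)$ with the subsets of $S$, and the cofinal ones with the unbounded ones. Also, each bounded $\Sigma^0_1$-definable function on $J$ is the restriction of a finite function: separate its graph from the complement of the graph in $J\times b$, for a bound $b$. We use these translations without further comment.

\begin{definition}\label{def:cuts}
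Let $J$ be a proper cut.
\begin{enumerate}[label=\roman*)]
\item It is \emph{strong} if it is closed under multiplication and $(J,\cod(J))$ satisfies $\aca$.
\item It is \emph{rigid} if the following holds for each finite function $c$ whose domain meets $J$ cofinally: if $t+|c(t)|\in J$ for all $t\in J$ in this domain, then $c$ is constant on a cofinal subset of $J$.
\end{enumerate}
\end{definition}

Strong cuts go back to Kirby and Paris \cite{KP}, while the second name is chosen for this article. Since $\aca$ is finitely axiomatizable and $\Sigma^0_1$-cuts are given by sets, $\sr$ is a single sentence.

Finally, let $K$ be the intersection of all $\Sigma^0_1$-cuts (often written $\mathrm{I}^0_1$), and put
\[
G(J):=\{b\mid t+b\in J\text{ for all }t\in J\}
\]
for a cut $J$. This is a cut contained in $J$ and closed under addition. If $J$ is a $\Sigma^0_1$-cut, then so is $\{b\mid t+b\in J\}$ for each $t\in J$. Hence, in this case,
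\begin{equation}\label{eq:gap}
K\subseteq G(J).
\end{equation}

\section{Bootstrapping exponentiation and $\Sigma^0_1$-induction}\label{sec:boot}

For partial orders $Z$ and $A$, we have a normal \po-dilator
\[
W_{Z,A}(X):=Z+(A\times X).
\]
Morphisms act on the component from $X$. Elements of $Z$ have empty support, and $(u,x)$ has support $\{x\}$. This family combines the two that are used in \cite{Uftring}. Here, we only need $V:=W_{\omega,1}$, i.e.\ $V(X)=\omega+X$.

\begin{proposition}\label{prop:boot}
Over $\btfa^-$, the instance of $\uktt$ for $V$ implies all axioms of $\rca$.
\end{proposition}

First, we must see that the instance applies. The proof of Lemma~\ref{lem:basic}~a) counts the elements of a set, which is not feasible. We use binary search instead.

\begin{lemma}\label{lem:V}
The system $\btfa^-$ proves that $V$ is a normal \wpo-dilator.
\end{lemma}
\begin{proof}
The code of $V$ is decidable in polynomial time, and the conditions on a normal \po-dilator are immediate. Let $f$ be a bad sequence in $\omega+X$. We find one in $X$. Call an index \emph{left} if its value lies in $\omega$. We may assume that there is a left index and, after a shift, that $f(0)=v\in\omega$. Put $g(n):=f(n)$ for left $n$ and $g(n):=v+1$ otherwise. On left indices, $g$ is strictly decreasing and at most $v$. The bit graph of $g$ is a set, and since $g$ is bounded, it is computable in polynomial time from this set.

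Given $n$, we search for an index $d(n)$ between $l:=n(v+2)$ and $r:=l+v+1$ that is not left. If one of the endpoints qualifies, we stop. Otherwise,
\begin{equation}\label{eq:search}
l<r\text{ are left and }g(l)-g(r)<r-l.
\end{equation}
As $g(l)>g(r)$, this forces $r-l\geq2$. Consider $m:=\lfloor(l+r)/2\rfloor$. If $m$ is not left, we stop. Otherwise, one of the pairs $(l,m)$ and $(m,r)$ satisfies (\ref{eq:search}), and we continue with the first that does. After $|v|+1$ rounds, we would have $r-l\leq1$. So the search stops, by induction on its logarithmically many rounds. Thus, $d$ exists as a function. It is strictly increasing, and $f\circ d$ is a bad sequence in $X$.
\end{proof}

The elements of $\T V$ are the strings $s^i(n)$, where $n$ is any number and $i$ is the length of a number. We have
\begin{equation}\label{eq:TV}
s^i(n)\leq s^j(m)\quad\Longleftrightarrow\quad i\leq j\text{ and }n\leq m.
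\end{equation}
Indeed, the right side satisfies the recursion (\ref{eq:kruskal}), whose solution on the subterms of two given terms is unique by induction on lengths.

\begin{lemma}\label{lem:exp}
The system $\btfa^-$ proves that exponentiation is total if $\T V$ is a well partial order.
\end{lemma}
\begin{proof}
Otherwise, there is a number $c$ with $|n|\leq c$ for all $n$. Write $k(n)$ for the length of $|n|$, so that $k(n)\leq|c|$. Because of $|n|<2^{k(n)}\leq2|n|+1$, the function $e(n):=2^{2^{k(n)}}$ is computable in polynomial time and satisfies $n<e(n)$. Hence,
\[
t_n:=s^{|c|-k(n)}(e(n)-n)
\]
defines a sequence in $\T V$. Let $n<m$. If $k(n)<k(m)$, then $t_n$ has more occurrences of $s$ than $t_m$. If $k(n)=k(m)$, then $e(n)-n>e(m)-m$. By (\ref{eq:TV}), the sequence is bad.
\end{proof}

The last step is a version of a familiar argument about unbounded sets that are not long (cf.~\cite{Yokoyama,FKK}).

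\begin{lemma}\label{lem:dickson}
The system $\rcas$ proves that $\isig$ holds if $\omega\times\omega$ is a well partial order.
\end{lemma}
\begin{proof}
Let $S$ be unbounded with $a\notin J_S$. For $n\in S$, list the pairs $(a-i_S(n),n-j)$ for $j=0,\dots,n$. By Lemma~\ref{lem:basic}~b), these lists concatenate to a sequence, and it is bad.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boot}]
By Lemmas~\ref{lem:V} and~\ref{lem:exp}, the order $\T V$ is a well partial order and exponentiation is total. Let $\varphi(x)$ be a bounded formula, possibly with exponentiation. For each $x$, there is a $y$ whose length exceeds all numbers that occur in the evaluation of $\varphi(x)$. Given such a $y$, the evaluation takes polynomial time. So our comprehension scheme applies to $\varphi$, and induction for sets gives induction for $\varphi$. Each $\Sigma^0_1$-formula can now be written as $\exists y\,\langle x,y\rangle\in Y$ for a set $Y$, which yields $\Delta^0_1$-comprehension. Thus, $\rcas$ holds. Since every number is now a length, (\ref{eq:TV}) shows $\T V\cong\omega\times\omega$, and Lemma~\ref{lem:dickson} gives $\isig$.
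\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:term}]
Both statements imply $\rca$ over $\btfa^-$. For b), this is Proposition~\ref{prop:boot}. For a), comprehension and induction for sets give arithmetical induction, and hence also exponentiation. Over $\rca$, the two statements are equivalent by \cite[Theorem~1]{Uftring} and \cite[Theorem~3.8]{FRW}.
\end{proof}

\section{Deriving a strong or rigid cut}\label{sec:derive}

We turn to $\uktf$. The aim of this section is the following result:

\begin{proposition}\label{prop:derive}
The system $\rcas+\neg\isig+\uktf$ proves: if $K$ is $\Sigma^0_1$-definable, then it is strong, and otherwise some proper $\Sigma^0_1$-cut is rigid.
\end{proposition}

We work in this system throughout the section. Let $(X,\kappa)$ be a Kruskal fixed point of $W_{Z,A}$. For $z\in Z$ and a word $w$ over $A$, we try to evaluate
\[
[z,\langle\rangle]:=\kappa(z),\qquad[z,wu]:=\kappa(u,[z,w]).
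\]
We say that $[z,w]$ is \emph{defined} if the finite list of the values for all prefixes of $w$ exists. This is a $\Sigma^0_1$-condition.

\begin{lemma}\label{lem:evaluate}
In this situation, the following hold:
\begin{enumerate}[label=\alph*)]
\item If $[z,w]\leq[z',w']$, with both sides defined, then $z\leq z'$ and $w\leq^*w'$.
\item There is an unbounded set $S$ such that $[z,w]$ is defined whenever the codes of $z$ and of the letters of $w$ are at most $n$ and $i_S(n)+\lh(w)\in J_S$. In particular, $[z,w]$ is defined whenever $\lh(w)\in K$.
\item Let $Z=\omega$ and let $X$ be a well partial order. Then there is no function $n\mapsto w_n$ on an unbounded set $D$ that is bad for $\leq^*$ and has $[z,w_n]$ defined for all $n\in D$ and $z\leq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a), we use induction over the prefixes of $w'$, for all prefixes of $w$ at once. It is bounded since the two lists of values exist. If $w'$ is empty, (\ref{eq:kruskal}) shows that $w$ is empty and $z\leq z'$. If $w'=w'_0v$, then either $[z,w]\leq[z',w'_0]$, or $w=w_0u$ with $u\leq v$ and $[z,w_0]\leq[z',w'_0]$. The induction hypothesis gives the claim in both cases.

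For b), let $g(y)$ be the least number above $y$ that exceeds the codes of $\kappa(z)$ and $\kappa(u,x)$ for all $z,u,x$ with codes at most $y$. The iterates $0,g(0),g(g(0)),\dots$ form a set $S$, as membership of $y$ is witnessed by an increasing list that ends in $y$. This set has no maximum, so it is unbounded, and $S_{t+1}=g(S_t)$. Given $z,w,n$ as in the claim, put $t:=i_S(n)$, so that $n\leq S_t$. By induction on $k\leq\lh(w)$, the value for the prefix of length $k$ is defined and has a code below $S_{t+k+1}$. The induction is bounded because $S_{t+\lh(w)+1}$ exists. The last claim of b) follows from (\ref{eq:gap}).

For c), such a function would give us the lists $[n,w_n],[n-1,w_n],\dots,[0,w_n]$ for $n\in D$. They exist by $\Sigma^0_1$-collection and can be found by a search. By a) and Lemma~\ref{lem:basic}~b), their concatenation is a bad sequence in $X$.
\end{proof}

By Lemma~\ref{lem:basic}~a), we know that $W_{Z,A}$ is a \wpo-dilator if $Z$ is a well partial order and $A$ is an antichain with one or two elements. We apply $\uktf$ to three such dilators.

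\begin{lemma}\label{lem:K_exp}
The cut $K$ is closed under exponentiation.
\end{lemma}
\begin{proof}
Assume $k\in K$ and $2^k\notin J_R$ for some unbounded $R$. For $n\in R$, let $w_n$ be the binary expansion of $i_R(n)$ with exactly $k$ digits. These words are pairwise incomparable over the antichain $A=\{0,1\}$. For a well partially ordered Kruskal fixed point of $W_{\omega,A}$, this contradicts Lemma~\ref{lem:evaluate}~b) and~c).
\end{proof}

Now fix a well partially ordered Kruskal fixed point of $W_{\omega,1}$, where $1=\{0\}$. Take $S$ as in Lemma~\ref{lem:evaluate}~b) and put $J:=J_S$. Call a function $\ell:D\to\n$ \emph{small} if $D$ is unbounded and
\[
i_S(n)+\ell(n)\in J\qquad\text{for all }n\in D.
\]
By (\ref{eq:gap}), any function from an unbounded set to $K$ is small.

\begin{lemma}\label{lem:small}
The following hold:
\begin{enumerate}[label=\alph*)]
\item No small function is strictly decreasing.
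\item We have $G(J)=K$. In particular, $J$ is proper.
\item Each small function has a restriction to an unbounded set that is weakly increasing and has all values in $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part a) is Lemma~\ref{lem:evaluate}~c) for the words $0^{\ell(n)}$. For b), assume $b\in G(J)$ and $b\notin J_R$ with $R$ unbounded. Then $n\mapsto b-i_R(n)$ is small and strictly decreasing on $R$, against a). With (\ref{eq:gap}), we get $G(J)=K$. As $K$ is proper, so is $J$.

For c), let $\ell:D\to\n$ be small. We first show that $\ell(n)\in K$ holds for unboundedly many $n$. Consider any final segment of $D$. The elements at which $\ell$ is smaller than at all earlier elements of the segment form a nonempty set, which is bounded by a). At its maximum $n$, the function $\ell$ attains its minimum on the segment. So $i_S(m)+\ell(n)\in J$ for unboundedly many $m$, i.e.\ $\ell(n)\in G(J)=K$. For the same reason, a weakly increasing small function has all values in $K$.

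Assume that $\ell$ is not weakly increasing on any unbounded set. We adapt the order that Uftring uses for the infinite pigeonhole principle (cf.~\cite[Section~3]{Uftring}). On $Z:=\{(n,i)\mid n\in D,\ i\leq n\}$, define a linear order by
\[
(n,i)>_Z(m,j)\quad:\Longleftrightarrow\quad(\ell(n),n,i)<_{\mathrm{lex}}(\ell(m),m,j).
\]
Suppose that $(n_k,i_k)_{k\in\n}$ is strictly descending in $Z$. Then $\ell(n_k)$ is weakly increasing in $k$, and the $n_k$ are unbounded by the finite pigeonhole principle. Those $n_k$ that exceed all earlier ones form an unbounded set on which $\ell$ is weakly increasing, against our assumption. So $Z$ is a well order, and $W_{Z,1}$ has a Kruskal fixed point $X'$ that is a well partial order.

Consider the $n\in D$ for which $[(n,i),0^{\ell(n)}]$ is defined in $X'$ for all $i\leq n$. By collection, they form a $\Sigma^0_1$-definable class. It contains each $n$ with $\ell(n)\in K$, by Lemma~\ref{lem:evaluate}~b). Hence, it contains an unbounded set $D'$, by Lemma~\ref{lem:basic}~d). Arrange the values $[(n,i),0^{\ell(n)}]$ with $n\in D'$ and $i\leq n$ according to the lexicographic order of the pairs $(n,i)$. This yields a sequence in $X'$, which cannot be bad. By Lemma~\ref{lem:evaluate}~a), we obtain $(n,i)<_{\mathrm{lex}}(m,j)$ with $\ell(n)\leq\ell(m)$ and $(n,i)\leq_Z(m,j)$. This contradicts the definition of $Z$.
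\end{proof}

To obtain a strong cut, we use Uftring's refinement of a theorem of Girard. For a linear order $\alpha$, let $2^\alpha$ be the lexicographic order on the strictly descending words over $\alpha$, where proper prefixes are smaller.

\begin{theorem*}[{\cite[Theorem~2]{Uftring}}]
Over $\rca$, arithmetical comprehension holds if $2^\alpha$ is a well order for every well order $\alpha$ all of whose infinite suborders contain strictly ascending sequences.
\end{theorem*}

\begin{proof}[Proof of Proposition~\ref{prop:derive}]
First, assume that $K$ is not $\Sigma^0_1$-definable. We show that $J$ is rigid. Let $c$ satisfy the hypotheses of Definition~\ref{def:cuts}~ii), and put $c'(S_t):=c(t)$ for the $t\in J$ in its domain. Then $n\mapsto|c'(n)|$ is small. By Lemmas~\ref{lem:small}~c) and~\ref{lem:K_exp}, there is an unbounded set on which $c'$ has values in $K$. There, $c'$ itself is small, so it is weakly increasing on an unbounded subset $D$. If it were not eventually constant on $D$, its values on $D$ would generate a $\Sigma^0_1$-cut that is contained in $K$ and thus equal to it. Hence, $c$ is constant on a cofinal subset of $J$.

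Now assume $K=J_R$ for an unbounded set $R$. By Lemma~\ref{lem:K_exp} and \ref{c:ss}, the structure $\mathcal K:=(K,\cod(K))$ satisfies $\rcas$. Each $\Sigma^0_1$-cut of $\mathcal K$ is one of the ambient model, so it equals $K$. Thus, $\mathcal K$ satisfies $\rca$. It also satisfies the infinite pigeonhole principle: if $f:K\to k$ lies in $\mathcal K$, with $k\in K$, then $R_t\mapsto f(t)$ is small, and hence weakly increasing on an unbounded set. It is eventually constant there, since otherwise its values would generate a $\Sigma^0_1$-cut that omits $k$.

In $\mathcal K$, let $\alpha$ be a well order as in the theorem above. Then each sequence in $\alpha$ has a weakly ascending subsequence (as in \cite[Section~5]{Uftring}). Indeed, if its codes are bounded, the pigeonhole principle applies. Otherwise, pass to a subsequence with increasing codes, take a strictly ascending sequence in its range, and thin this out to have increasing codes.

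In the ambient model, let $A$ be the copy of $\alpha$ on the set $\{R_t\mid t\in\alpha\}$. We claim that $A\times X$ is a well partial order whenever $X$ is one. Given a sequence $(u_k,x_k)_{k\in\n}$, apply Lemma~\ref{lem:basic}~c) to the bounded function $k\mapsto i_R(u_k)$. Let $\beta_n\in\alpha$ be its value on $B_n$. Then $(\beta_{R_t})_{t\in K}$ is a sequence of $\mathcal K$, so it is weakly ascending on some cofinal $E\in\cod(K)$. On the long set $\bigcup_{t\in E}B_{R_t}$, the $u_k$ are weakly ascending. This set contains $k<k'$ with $x_k\leq x_{k'}$, which proves the claim.

So $W_{\omega,A}$ is a normal \wpo-dilator and has a well partially ordered Kruskal fixed point. Suppose that $(w_t)_{t\in K}$ is a strictly descending sequence in $2^\alpha$, in the sense of $\mathcal K$. For descending words, $w\leq^*w'$ implies that $w$ lies letterwise below a prefix of $w'$, and hence $w\leq w'$ in $2^\alpha$. So if we assign to $R_t$ the copy of $w_t$ over $A$, we obtain a function on $R$ that is bad for $\leq^*$. All its values have lengths in $K$, which contradicts Lemma~\ref{lem:evaluate}~b) and~c). By Uftring's theorem, $\mathcal K$ satisfies $\aca$.
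\end{proof}

\section{Fixed points in the absence of $\Sigma^0_1$-induction}\label{sec:construct}

In this section, we prove the converse:

\begin{proposition}\label{prop:construct}
The system $\rcas+\sr$ proves $\uktf$.
\end{proposition}

We work in $\rcas$. Fix an unbounded set $S$ such that $J:=J_S$ is proper, a number $a\notin J$, and a normal \wpo-dilator $W$. The failure of induction severely restricts $W$. For the first step, we follow \cite[Lemma~3.2]{FU}.

\begin{lemma}
All supports of $W$ have at most one element.
\end{lemma}
\begin{proof}
Otherwise, there are a finite order $F$ with distinct elements $x,y$ and some $\sigma\in W(F)$ with support $F$. Let $F'$ be the antichain on $F\setminus\{x,y\}$. Then $Y:=\omega+\omega+F'$ is a well partial order. Let $g_{m,n}:F\to Y$ send $x$ to $m$ in the first summand, $y$ to $n$ in the second, and all other elements to themselves. As an injection onto an antichain, it is a quasi embedding. By normality, $(m,n)\mapsto W(g_{m,n})(\sigma)$ is a quasi embedding of $\omega\times\omega$ into the well partial order $W(Y)$. This contradicts Lemma~\ref{lem:dickson}.
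\end{proof}

Let $Z:=W(\emptyset)$, which is a well partial order, and let $A\subseteq W(1)$ be the suborder of elements with nonempty support. For $u\in A$ and $x\in X$, write $u(x)$ for the image of $u$ under the embedding $W(1)\to W(X)$ induced by $0\mapsto x$. Then $W(X)$ consists of a copy of $Z$ and the elements $u(x)$. Put $u\preceq v$ if $u(0)\leq v(1)$ holds in $W(\omega)$. Since $W$ is normal and preserves embeddings, the order on any $W(X)$ is given as follows, for $z,z'\in Z$:
\begin{equation}\label{eq:unary}
\begin{aligned}
z\leq z'&\iff z\leq_Zz',\\
z\leq v(y)&\iff z\leq_{W(1)}v,\\
u(x)\leq v(y)&\iff(x=y\text{ and }u\leq_Av)\text{ or }(x<y\text{ and }u\preceq v),
\end{aligned}
\end{equation}
and $u(x)\leq z$ never holds. Note that $\preceq$ may differ from $\leq_A$, as it does for a lexicographic product.

\begin{lemma}\label{lem:structure}
The following hold:
\begin{enumerate}[label=\alph*)]
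\item The relation $\preceq$ is a quasi order that contains $\leq_A$.
\item No function from an unbounded set to $A$ is bad for $\preceq$.
\item The set $A$ is not long.
\item The number $q(n)$ of $\preceq$-equivalence classes that contain an element with code at most $n$ lies in $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a), the sequence $(u(n))_{n\in\n}$ in $W(\omega)$ is not bad, so (\ref{eq:unary}) gives $u\preceq u$. If $u\preceq v\preceq v'$, then $u(0)\leq v(1)\leq v'(2)$ and so $u\preceq v'$. If $u\leq_Av$, then $u(0)\leq v(0)\leq v(1)$.

It follows that $u(x)\leq v(y)$ implies both $x\leq y$ and $u\preceq v$. So if $n\mapsto u_n$ were a counterexample to b), the lists $u_n(n),u_n(n-1),\dots,u_n(0)$ would concatenate to a bad sequence in $W(\omega)$.

For the other parts, note that a finite partial order can be listed such that no element lies below a later one: sort by decreasing number of predecessors. Assume that $A$ is long. For $n\in S$, list the first $n+1$ elements $u$ of $(A,\leq_A)$ in this way and replace each by $u(a-i_S(n))$. By (\ref{eq:unary}), the lists concatenate to a bad sequence in $W(\omega)$. This proves c).

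For d), list representatives $u_0,\dots,u_{q(n)-1}$ of the classes in the same way with respect to $\preceq$. If $q(n)\notin J_R$ for some unbounded $R$, then $R_t\mapsto u_t$ contradicts b).
\end{proof}

We now build a fixed point that contains only short terms. A pair $(z,w)$ stands for the result of applying the letters of $w$ to $z$.

\begin{lemma}\label{lem:short}
There is a Kruskal fixed point $(X,\kappa)$ of $W$ whose elements can be identified with the pairs of an element $z\in Z$ and a word $w$ over $A$ that satisfy
\[
i_S(z)+\lh(w)\in J.
\]
For any two such pairs, $z<_Zz'$ and $w\preceq^*w'$ imply $(z,w)<(z',w')$.
\end{lemma}
\begin{proof}
The given class of pairs is $\Sigma^0_1$-definable. To obtain a set $X$, we represent $(z,w)$ by the triple $(z,w,S_{i_S(z)+\lh(w)})$, whose last entry we suppress. As $J$ is a cut, $X$ is closed under appending a letter to $w$ and under removing the last one. Thus,
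\[
\kappa(z):=(z,\langle\rangle),\qquad\kappa(u(x)):=(z,wu)\quad\text{for }x=(z,w)
\]
defines a bijection from the set of expressions $z$ and $u(x)$ onto $X$.

Define $\leq$ on $X$ by (\ref{eq:kruskal}), where $\sigma\leq\tau$ is read according to (\ref{eq:unary}) and $x<y$ abbreviates $x\leq y\wedge x\neq y$. To compare two elements, this recursion fills a table of bits indexed by their prefixes. It is therefore bounded, and $\leq$ is a set. Reflexivity is immediate. Call $\lh(w)$ the \emph{height} of $(z,w)$. By induction over the table, $r\leq s$ implies that the height of $r$ is at most that of $s$, and strictly smaller if the second alternative of (\ref{eq:kruskal}) applies.

To see that $\leq$ is a partial order, we check that the argument for \cite[Proposition~3.6]{FRW} only needs bounded induction. Let $Y\subseteq X$ be finite and closed under prefixes, and let $Y_k$ consist of its elements of height below $k$. Assume that $Y_k$ is partially ordered. Then (\ref{eq:unary}) describes the partial order $W(Y_k)$, which contains the $\kappa$-preimages of the elements of $Y_{k+1}$. Let $r,s,t\in Y_{k+1}$. If $s\leq t\leq s$, the heights agree, so both inequalities come from $W(Y_k)$ and $s=t$. Now let $r\leq s\leq t$. If both inequalities come from $W(Y_k)$, we get $r\leq t$. Otherwise, $t$ has the form $\kappa(v(y))$, and we have either $r\leq s\leq y$, or $s=\kappa(u(x))$ and $r\leq x\leq y$. In each case, the three elements of the chain lie in $Y_k$. So $r\leq y$ and hence $r\leq t$. This completes the induction, and $(X,\kappa)$ is a Kruskal fixed point.

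The last claim follows by induction over the prefixes of $w'$. It is clear if $w'$ is empty. If $w'=w'_0v$, then either $w\preceq^*w'_0$, or $w=w_0u$ with $u\preceq v$ and $w_0\preceq^*w'_0$. Combine the induction hypothesis with the second or the first alternative of (\ref{eq:kruskal}), respectively. The inequality is strict because of $z\neq z'$.
\end{proof}

The assumption on the cut enters through the following version of Higman's lemma.

\begin{lemma}\label{lem:higman}
Assume that $J$ is strong or rigid. Let $(y_t)_{t\in J}$ be a $\Sigma^0_1$-definable family of words over $A$ with $t+\lh(y_t)\in J$ for all $t\in J$. Then there is a cofinal $E\in\cod(J)$ such that $y_t\preceq^*y_{t'}$ holds for all $t<t'$ in $E$.
\end{lemma}
\begin{proof}
Let $J$ be strong. Consider $P:=\{\langle t,j\rangle\mid t\in J,\ j<\lh(y_t)\}\subseteq J$, where pairs are compared as the corresponding letters $y_t(j)$ are under $\preceq$. This quasi order lies in $\cod(J)$. In $(J,\cod(J))$, it has no bad sequence, since such a sequence would yield a function on $S$ that contradicts Lemma~\ref{lem:structure}~b). The words $\langle t,0\rangle\dots\langle t,\lh(y_t)-1\rangle$ form a sequence in this model of $\aca$. Now $\aca$ proves Higman's lemma and Ramsey's theorem for pairs (cf.~\cite[Theorem~X.3.22 and Section~III.7]{Simpson}). Together, they provide a weakly ascending subsequence, whose index set is the required $E$.

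Let $J$ be rigid. Then $G(J)$ is closed under exponentiation. Otherwise, there are $b\in G(J)$ and $t_0\in J$ with $t_0+2^b\notin J$, and the injective function $c(t):=t-t_0$ on $[t_0,t_0+2^b)$ violates rigidity, as $|c(t)|\leq b$.

By Lemma~\ref{lem:structure}~d) and (\ref{eq:gap}), the function $t\mapsto q(S_t)$ maps $J$ into $G(J)$. By rigidity, it is constant on a cofinal set. As it is weakly increasing, the total number of $\preceq$-equivalence classes is bounded by some $p\in G(J)$ with $p\geq2$. Number the classes in the order of their least codes, starting with $0$.

Next, apply rigidity to $t\mapsto\lh(y_t)$. We obtain a cofinal $E_0\in\cod(J)$ on which this length has a constant value $l$, and $l\in G(J)$ follows from our assumption. For $t\in E_0$, let $c(t)<p^l$ have the class numbers of the letters of $y_t$ as its digits in base $p$. Then
\[
|c(t)|\leq l\cdot|p|\leq2^{l+p}\in G(J).
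\]
By rigidity, $c$ is constant on a cofinal $E\subseteq E_0$ in $\cod(J)$. The words $y_t$ with $t\in E$ are letterwise equivalent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construct}]
Choose $S$ such that $J$ is strong or rigid. We show that the order $X$ from Lemma~\ref{lem:short} is a well partial order. Assume that $(z_k,w_k)_{k\in\n}$ is a bad sequence in $X$. All $w_k$ are shorter than $a$, and $i_A$ is bounded by Lemma~\ref{lem:structure}~c). So if we replace each letter $u$ by $i_A(u)$, the codes of the resulting words are bounded. Lemma~\ref{lem:basic}~c) yields sets $B_n$ such that $w_k$ is constant for $k\in B_n$.

For $t\in J$, let $y_t$ be the word that belongs to $B_{S_t}$. Since our sequence is bad, the $S_t+1$ elements $z_k$ with $k\in B_{S_t}$ are distinct. One of them has a code of at least $S_t$, so that $i_S(z_k)\geq t$. By the definition of $X$, we get $t+\lh(y_t)\in J$. Take $E$ as in Lemma~\ref{lem:higman} and put $B:=\bigcup_{t\in E}B_{S_t}$. For $k<k'$ in $B$, we have $w_k\preceq^*w_{k'}$, and so Lemma~\ref{lem:short} excludes $z_k<_Zz_{k'}$.

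Finally, let $B'$ contain those $k\in B$ for which $z_k$ differs from all $z_j$ with $j\in B$ and $j<k$. This set has more than $S_t$ elements for each $t\in E$, so it is long. Hence, $(z_k)_{k\in B'}$ yields a bad sequence in the well partial order $Z$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fix}]
If $\isig$ holds, then $\sr$ fails and the claim is \cite[Theorem~1]{Uftring}. If $\isig$ fails, then so does $\Pi^1_1$-comprehension, and Propositions~\ref{prop:derive} and~\ref{prop:construct} show that $\uktf$ is equivalent to $\sr$.
\end{proof}

\section{Conservativity and the role of comprehension}\label{sec:cons}

For the conservation results, we use the construction of cuts that is applied to Ramsey's theorem in \cite[Section~3]{KKY}.

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
The first claim follows from Theorem~\ref{thm:fix}, as $\sr$ is incompatible with $\Pi^1_1$-comprehension.

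For the second, assume that $\psi:=\exists X\,\exists x\,\forall y\,\exists z\,\theta$ is consistent with $\rcas$, where $\theta$ is bounded. Treat $X$ and $x$ as constants and add two more constants $c$ and $d$. Let $g(y)$ be the least number $\geq2^y$ that bounds a witness $z$ for each $y'\leq y$. Extend $\rcas$ by $\forall y\,\exists z\,\theta$, by $x\leq c$, and by $n<c$ and $g^n(c)<d$ for all standard $n$. This theory is computably axiomatized, and it is consistent by compactness.

In any model $N$ of it, the numbers $g^n(c)$ with standard $n$ generate a proper cut $M$ that is closed under exponentiation. By \ref{c:ss} and the choice of $g$, the structure $\mathcal M:=(M,\cod(M))$ satisfies $\rcas+\psi$. In $\mathcal M$, the $\Sigma^0_1$-formula ``$g^t(c)$ exists'' defines the standard cut, which is thus equal to $K$ and proper. As $2^c\in M$, the same sets of standard numbers are coded in $M$ and in $N$.

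If $N$ is $\aleph_1$-saturated, all sets of standard numbers are coded. Then $K$ is strong and $\mathcal M$ satisfies $\uktf$. On the other hand, the low basis theorem lets us choose $N$ with a low diagram. Then the halting problem is not coded, so $K$ is not strong. In this case, $\uktf$ fails in $\mathcal M$ by Proposition~\ref{prop:derive}, and $\sr$ fails by Proposition~\ref{prop:construct}. So $\psi$ is consistent with both theories in question.
\end{proof}

We have just seen that strong $\Sigma^0_1$-cuts occur. They exclude rigid ones. Indeed, a strong cut $J_S$ equals $K$, since a smaller cut $J_R$ would be $\Sigma^0_1$-definable in $(J_S,\cod(J_S))$ by means of $t\mapsto i_R(S_t)$. And if $K=J_R$, the same function shows that no proper $J_S$ is rigid, as it has values in $K\subseteq G(J_S)$ and takes no value cofinally often. So neither half of $\sr$ can be omitted, once we know that rigid $\Sigma^0_1$-cuts occur.

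\begin{example}
Let $N$ be a countable nonstandard model of Peano arithmetic, and let $c_0,c_1,\dots$ enumerate its finite functions. We choose nested intervals $[p_i,q_i]$ of nonstandard length, starting with any such interval. Let $m$ be the midpoint of $[p_i,q_i]$. If $c_i(t)$ is defined and nonstandard for some $t\in(p_i,m]$, continue with $[t,\min(q_i,t+|c_i(t)|)]$. Otherwise, continue with $[p_i+1,m]$. The $p_i$ generate a cut $J$ that contains no $q_i$.

In the first case, we have $t\in J$ and $t+|c_i(t)|\notin J$, so rigidity demands nothing of $c_i$. In the second case, the values of $c_i$ on $(p_i,m]$ have a standard bound, as $N$ can form their maximum. One of them is then taken cofinally in $J$, provided that the domain meets $J$ cofinally. Hence, $J$ is rigid. Put $e_0:=q_0$ and $e_{t+1}:=2^{e_t}$, and let $M$ be the cut generated by the $e_t$ with $t\in J$. By \ref{c:ss}, $(M,\cod(M))$ satisfies $\rcas$. In this model, $J$ is still rigid, and it is defined by the $\Sigma^0_1$-formula ``$e_t$ exists''.
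\end{example}

It remains to consider comprehension. In its absence, the definable orders $W(X)$ and $\T W$ need not be sets. As before, we call them well partial orders if no set is the graph of a bad sequence in them.

\begin{proof}[Proof of Proposition~\ref{prop:comprehension}]
Fix a computable set $C$ that is not primitive recursive. Call $B$ \emph{safe} if $C$ is not primitive recursive in $B$. Suppose that a set $H$ is built as a union of finite sets $H_0\subseteq H_1\subseteq\dots$, where at each step we may prescribe a lower bound on the new elements. If $B$ is safe, we can arrange that $B\oplus H$ is safe. Indeed, as $H_e$ is finite, the $e$th primitive recursive functional with oracle $B\oplus H_e$ differs from $C$ at some argument. It suffices to keep all later elements above the numbers queried in this computation.

The following objects can be built in this way:
\begin{enumerate}[label=\roman*)]
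\item the graph of a subsequence of any bad sequence, since its values are distinct;
\item a copy of any countable partial order, by naming one element at a time with a large number;
\item a copy of $\T W$ together with the graph of $\kappa$, for any normal \po-dilator $W$, by proceeding as in ii) and naming each term after its subterms.
\end{enumerate}
Starting with $B_0:=\emptyset$, we form safe sets $B_{n+1}:=B_n\oplus H$, adding one such object $H$ at each stage. Let $\mathcal S$ consist of the sets that are primitive recursive in some $B_n$. By bookkeeping, we ensure the following for each normal \po-dilator $W\in\mathcal S$. If $W$ is truly a \wpo-dilator, then $\mathcal S$ contains an object as in iii). Otherwise, by ii) and i), it contains a true well partial order $X$ and a bad sequence in $W(X)$.

The notions of normal \po-dilator, bad sequence, and Kruskal fixed point are arithmetical and hence absolute. So each normal \wpo-dilator $W$ of $\mathcal S$ is truly one. Since the uniform Kruskal theorem is true, $\T W$ and its copy have no bad sequences. Thus, $\mathcal S$ satisfies both forms of the theorem. It has the required closure properties and omits $C$.
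\end{proof}

\end{document}
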